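\documentclass{article}
\usepackage{amsthm, amssymb, amsmath}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{times}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{remark}[1][Remark]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\title{Audit Games by Rounding Up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An auditor must decide both where to inspect and how heavily to punish. Blocki, Christin, Datta, Procaccia and Sinha modeled this decision as a Stackelberg game and gave an additive FPTAS for the resulting non-convex program. We give a short proof of their theorem. For a fixed punishment rate, the best inspection strategy has a closed form. This form shows that the optimal rate is a root of one of $n$ explicit polynomials, and that rounding the rate up preserves feasibility and costs little. For $n$ targets, $K$-bit inputs and error $\epsilon$, the running time is $O(n^4(K+\log n+\log\frac1\epsilon))$, which improves on the original $O(n^5K+n^4\log\frac1\epsilon)$.
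\end{abstract}

\section{Introduction}

Becker~\cite{Becker} observed that an enforcer has two costly instruments, the probability of detection and the size of the penalty, and should choose them together. A hospital that reviews its employees' accesses to patient records is a typical example. It can examine few of the accesses, and severe penalties harm the workplace. Blocki et al.~\cite{BCDPS13} introduced \emph{audit games} to make this choice an algorithmic problem, and proved that it can be solved efficiently to any desired accuracy. This paper gives a simpler proof of their result.

\subsection{The Model}

We use the model of~\cite{BCDPS13} unchanged. A defender announces a distribution over the targets she may audit, together with a punishment rate. An adversary then attacks the target that is best for him. Since the expected fine is a product of two of the defender's variables, her optimization problem has non-convex quadratic constraints.

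\subsection{Our Results}

We prove the main theorem of~\cite{BCDPS13} with a better time bound. The original proof uses an exchange argument to identify the tight constraints. It then cuts the plane into regions bounded by hyperbolas, solves a subproblem in each region, and treats two boundary cases by linear programming. Approximate roots may fall outside their regions, so they are tested and shifted. The error is controlled by a lower bound on polynomial roots and a perturbation estimate for quotients of sums.

Two observations make these steps unnecessary. First, a single formula gives the best strategy at \emph{every} feasible rate, so an approximate root need not stay in any region. Second, the expected loss that can be imposed on the adversary is monotone in the rate, which reduces the error analysis to one inequality. Beyond linear-time arithmetic, the proof uses only the root finder named in the original theorem. That tool is needed only for the stated time bound: bisection suffices for an FPTAS.

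\subsection{Related Work}

The closest work is~\cite{BCDPS13}. From it we take the plan of reducing to one variable and finding stationary points and boundary points with a root finder. Our functions $Y_k(x)/(x+\Delta_n)$ are, up to indexing, the functions $F_i$ of that paper. None of its lemmas is assumed here.

The same authors later gave an FPTAS for certain games with several audit resources~\cite{BCDPS15}. They also analyzed a grid search, which is efficient for fixed $K$, by bounding the effect of a small change in the rate. Lemma~\ref{round} is a bound of this kind. Recent work on auditing studies other models, with a preliminary investigation stage~\cite{LS26} or many agents~\cite{DYZ26}.

At a fixed rate an audit game is a security game. The idea behind Lemma~\ref{fixed}, to lower the most attractive targets to a common level until the resource runs out, is that of the ORIGAMI algorithm of Kiekintveld et al.~\cite{KJTPOT}.

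\section{The Audit Game Model}

There are $n$ targets $t_1,\ldots,t_n$. The defender audits one of them, choosing $t_i$ with probability $p_i$, and sets a punishment rate $x\in[0,1]$. Write $U_D^a(t_i)>U_D^u(t_i)$ for her utilities when the attacked target $t_i$ is audited and unaudited, respectively, and $U_A^a(t_i)<U_A^u(t_i)$ for the adversary's. In addition, the adversary pays $x$ if he is caught, and the defender always pays $ax$, where $a>0$. Put
\[
\Delta_{D,i}=U_D^a(t_i)-U_D^u(t_i)>0,\qquad \Delta_i=U_A^u(t_i)-U_A^a(t_i)>0 .
\]
An attack on $t_i$ then gives the defender $U_D^u(t_i)+p_i\Delta_{D,i}-ax$ and the adversary $U_A^u(t_i)-p_i(x+\Delta_i)$.

\medskip
\noindent\textbf{Equilibrium.}
Following Conitzer and Sandholm~\cite{CS06}, one finds a Stackelberg equilibrium by solving one program for each possible best response and keeping the best solution. By symmetry it is enough to treat the response $t_n$. Let $\delta_i=U_A^u(t_i)-U_A^u(t_n)$, so that $\delta_n=0$. After dropping the constant $U_D^u(t_n)$ from the objective, the program $P_n$ is
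\[
\begin{array}{ll}
\displaystyle\max_{p,x} & p_n\Delta_{D,n}-ax\ ,\\
\mbox{subject to} & \forall i.\ \ p_i(x+\Delta_i)\ \ge\ p_n(x+\Delta_n)+\delta_i\ ,\\
& \forall i.\ \ p_i\ge0\ ,\qquad \sum_i p_i=1\ ,\qquad 0\le x\le1\ .
\end{array}
\]
Its feasible region is compact, so an optimum exists whenever $P_n$ is feasible. We call a rate $x$ \emph{feasible} or \emph{optimal} if it is part of a feasible or optimal solution.

\medskip
\noindent\textbf{Inputs.}
The utilities and $a$ have $K\ge1$ bits of precision: each is a ratio of integers of absolute value at most $2^K$. In particular, $a\le2^K$, $\Delta_{D,n}\le2^{K+1}$ and $\Delta_n\ge2^{-2K}$. As in~\cite{BCDPS13}, time is measured on a pointer machine. There integer multiplication takes linear time~\cite{Sch80}, and hence so does division, by Newton iteration.

\section{Computing an Audit Strategy}

\subsection{High-Level Overview}

Let $y=p_n(x+\Delta_n)$ be the adversary's expected loss at $t_n$. At a fixed rate, the defender wants $y$ to be as large as possible. Each constraint demands some probability that grows with $y$, so she raises $y$ until the demands add up to one. The resulting level is a minimum of $n$ rational functions of $x$ (Lemma~\ref{fixed}). An optimal rate is therefore an endpoint of $[0,1]$, a point where some demand is about to become positive, or a stationary point (Lemma~\ref{cand}). The algorithm approximates all of these points from above and takes the best.

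\subsection{Algorithm and Main Result}

\begin{theorem}\label{main}
Given $0<\epsilon<1$, Algorithm~\ref{alg} returns a feasible solution of $P_n$ whose value is within an additive $\epsilon$ of the optimum, or correctly reports that $P_n$ is infeasible. Using the splitting circle method for approximating roots, it runs in time
\[
O\bigl(n^4(K+\log n+\log\tfrac1\epsilon)\bigr),
\]
and in particular in time $O(n^5K+n^4\log\frac1\epsilon)$.
\end{theorem}

Write $z^+=\max\{z,0\}$. For $x\ge0$ and real $y$, the total demand is
\[
G(x,y)=\sum_{i=1}^n\frac{(y+\delta_i)^+}{x+\Delta_i}\ .
\]
For $k=1,\ldots,n$, let $S_k=\{i:\delta_i\ge\delta_k\}$, and define
\[
Y_k(x)=\frac{1-\sum_{i\in S_k}\delta_i/(x+\Delta_i)}{\sum_{i\in S_k}1/(x+\Delta_i)}\ ,
\qquad Y(x)=\min_kY_k(x)\ .
\]
The set $\{i:y+\delta_i\ge0\}$ is either empty or one of the $S_k$. So $G(x,y)$ is the largest of $0$ and the $n$ sums $\sum_{i\in S_k}(y+\delta_i)/(x+\Delta_i)$. The $k^{th}$ sum is strictly increasing in $y$ and equals $1$ at $y=Y_k(x)$. Hence
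\begin{equation}\label{level}
G(x,y)\le1\iff y\le Y(x),\qquad\quad G(x,y)=1\iff y=Y(x).
\end{equation}

\begin{lemma}\label{fixed}
A rate $x\in[0,1]$ is feasible if and only if $Y(x)\ge0$. In that case a best strategy at rate $x$, and its value, are
\[
p_i(x)=\frac{(Y(x)+\delta_i)^+}{x+\Delta_i}\ ,\qquad
V(x)=\Delta_{D,n}\frac{Y(x)}{x+\Delta_n}-ax\ .
\]
\end{lemma}

\begin{proof}
Let $(p,x)$ be feasible and put $y=p_n(x+\Delta_n)\ge0$. The constraints give $p_i\ge(y+\delta_i)^+/(x+\Delta_i)$, and summing gives $G(x,y)\le1$. By~\eqref{level}, $0\le y\le Y(x)$, so the value of $(p,x)$ is at most $V(x)$.

Conversely, let $Y(x)\ge0$. The $p_i(x)$ are nonnegative, and they sum to $1$ by~\eqref{level}. Since $p_n(x)(x+\Delta_n)=Y(x)$, they satisfy the quadratic constraints and attain $V(x)$.
\end{proof}

It remains to maximize $V$ over the feasible rates. Define the rational functions
\[
V_k(x)=\Delta_{D,n}\frac{Y_k(x)}{x+\Delta_n}-ax\ ,\qquad
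h_k(x)=x\,(1-x)\,\bigl(Y_k(x)+\delta_k\bigr)\,V_k'(x)\ .
\]
They have no poles in $[0,1]$. As $x\to\infty$ we have $Y_k(x)/x\to1/|S_k|$, and so $V_k(x)\to-\infty$. Thus neither $Y_k$ nor $V_k$ is constant, and $h_k$ is not identically zero.

\begin{lemma}\label{cand}
Every optimal rate $x^o$ is a root of some $h_k$.
\end{lemma}

\begin{proof}
We may assume $0<x^o<1$. Let $y=Y(x^o)\ge0$. The set $\{i:y+\delta_i\ge0\}$ contains $n$, so it equals some $S_k$. Then $G(x^o,y)=1$ says that $y=Y_k(x^o)$. If $y+\delta_k=0$ we are done.

Otherwise, at $x=x^o$ the number $Y_k(x)+\delta_i$ is positive for $i\in S_k$ and negative for $i\notin S_k$. These signs persist for $x$ near $x^o$. For such $x$ we therefore have $G(x,Y_k(x))=1$, so $Y(x)=Y_k(x)$, and this is positive because $n\in S_k$. Hence all rates near $x^o$ are feasible and have value $V_k(x)$. Optimality gives $V_k'(x^o)=0$.
\end{proof}

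The algorithm calls a root finder $\mathsf{ROOTS}(H,l)$, supplied by Lemma~\ref{roots} below. For a polynomial $H$, it returns at most $\deg H$ multiples of $2^{-l}$ in $[0,1]$ such that, for each root $r\in[0,1]$ of $H$, one of them lies in $[r,\,r+3\cdot2^{-l}]$. It may also return points that are not near any root.

\begin{algorithm}[h]
\DontPrintSemicolon
$l\leftarrow 3K+4+\lceil\log_2(1/\epsilon)\rceil$\;
$X\leftarrow\bigcup_{k=1}^n\mathsf{ROOTS}(H_k,l)$, where $H_k$ is a numerator of $h_k$\;
Delete from $X$ every $x$ with $Y(x)<0$\;
\Return $(p(x),x)$ for an $x\in X$ maximizing $V(x)$, or ``infeasible'' if $X=\emptyset$\;
\caption{$\mathsf{SOLVE}(\epsilon,P_n)$}\label{alg}
\end{algorithm}

\begin{remark}[Remark (dummy target).]
The model can include a target that stands for not attacking. This adds one polynomial to the list; see Appendix~\ref{dummy}.
\end{remark}

\subsection{Analysis}

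We first show that it is safe to round a rate up.

\begin{lemma}\label{round}
If $x$ is feasible and $x\le x'\le1$, then $x'$ is feasible and
\[
V(x')\ \ge\ V(x)-(a+\Delta_{D,n}/\Delta_n)(x'-x)\ .
\]
\end{lemma}

\begin{proof}
$G$ is nonincreasing in its first argument, so $G(x',Y(x))\le1$. By~\eqref{level}, $Y(x')\ge Y(x)\ge0$. Thus $x'$ is feasible and, as $p_n(x)\le1$,
\[
p_n(x')\ \ge\ \frac{Y(x)}{x'+\Delta_n}\ =\ p_n(x)\Bigl(1-\frac{x'-x}{x'+\Delta_n}\Bigr)\ \ge\ p_n(x)-\frac{x'-x}{\Delta_n}\ .\qedhere
\]
\end{proof}

Next we recall the guarantee of the splitting circle method, in the form also used in~\cite{BCDPS13}. Let $\|H\|$ be the sum of the absolute values of the coefficients of $H$. This norm is submultiplicative.

\begin{quote}
\textbf{Sch\"onhage's theorem}~\cite{Sch82}. Given a complex polynomial $H$ of degree $d\ge1$ and an integer $s\ge1$, a pointer machine can compute polynomials $L_j(z)=u_jz+v_j$, $1\le j\le d$, with $\|H-L_1\cdots L_d\|\le2^{-s}\|H\|$ in time $O(d^3\log d+d^2s)$.
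\end{quote}

\begin{lemma}\label{roots}
For an integer polynomial $H$ of degree $d\ge1$, $\mathsf{ROOTS}(H,l)$ can be implemented in time $O(d^3\log d+d^3l)$, plus the time to read $H$.
\end{lemma}

\begin{proof}
Apply the theorem with $s=d(l+2)+1$, and put $\theta=2^{-l-2}$. Note that $\prod_j\|L_j\|\ge\|L_1\cdots L_d\|\ge\|H\|/2>0$. If $H(r)=0$ and $r\in[0,1]$, then
\[
\textstyle\prod_j|L_j(r)|\ \le\ 2^{-s}\|H\|\ \le\ \theta^d\prod_j\|L_j\|\ .
\]
So $|u_jr+v_j|\le\theta(|u_j|+|v_j|)$ for some $j$. As $\theta\le\frac12$, this forces $|v_j|\le3|u_j|$. Hence $u_j\ne0$ and $|r+v_j/u_j|\le4\theta=2^{-l}$. It now suffices, for every $j$ with $u_j\neq0$, to round $\mathrm{Re}(-v_j/u_j)+2^{-l}$ up to a multiple of $2^{-l}$ and output the nearest point of $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{fixed}, any solution returned is feasible. Suppose that $P_n$ is feasible, and let $x^o$ be an optimal rate. By Lemma~\ref{cand}, $X$ receives a point $x\in[x^o,\,x^o+3\cdot2^{-l}]$. By Lemma~\ref{round}, this point is not deleted, and
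\[
V(x^o)-V(x)\ \le\ (2^K+2^{3K+1})\cdot3\cdot2^{-l}\ \le\ \epsilon\ .
\]

For the running time, do all arithmetic exactly and never reduce fractions. The two sums in $Y_k$ have at most $n$ terms, each a ratio of integer polynomials of degree at most one with $O(K)$-bit coefficients. Adding them up takes $O(n)$ products by linear polynomials. Then $O(1)$ further polynomial operations give $H_k$, which has degree $O(n)$ and $O(nK)$-bit coefficients. This is $O(n^2)$ integer operations, or time $O(n^3K)$, for each $k$.

The $n$ calls to $\mathsf{ROOTS}$ take time $O(n^4\log n+n^4l)$ and return $O(n^2)$ points. Sort the $\delta_i$ once, so that every $S_k$ is a prefix. At each point $x$, prefix sums give all the $Y_k(x)$, and hence $Y(x)$, $V(x)$ and $p(x)$, in $O(n)$ operations on $O(nl)$-bit integers. This takes time $O(n^2l)$ per point. The total is $O(n^4(\log n+l))$, and $l=O(K+\log\frac1\epsilon)$.
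\end{proof}

\section{Discussion}

The proof is complete. We close with two variants that change only the root finder.

\medskip
\noindent\textbf{An elementary FPTAS.}
If any polynomial bound in $n$, $K$ and $\log\frac1\epsilon$ will do, Sch\"onhage's theorem can be replaced by the classical recursion on derivatives (cf.~\cite{CL76}). Cut $[0,1]$ into closed cells of width $2^{-l}$, and suppose that some marked cells cover the roots of $H'$ in $[0,1]$. On each maximal run of unmarked cells, $H$ is strictly monotone. If it has a root there, find a cell containing the root by bisection and mark it. This marks at most $d=\deg H$ new cells. Working back from the constant $H^{(d)}$ to $H$, we cover the roots of $H$ in $[0,1]$ by at most $d^2$ cells. Their right endpoints can serve as the candidates.

\medskip
\noindent\textbf{Exact solutions.}
By Lemma~\ref{cand}, a rational optimal rate is a rational root of some $H_k$. The algorithm of Lenstra, Lenstra and Lov\'asz~\cite{LLL} factors an integer polynomial $H$ of degree $d$ over the rationals in time $O(d^{12}+d^9\log^3\|H\|)$. We can therefore add to $X$ all rational roots in $[0,1]$ of the $H_k$, each of $O(nK)$ bits, at an extra cost of $O(n^{13}K^3)$. The output is then exactly optimal whenever $P_n$ has a rational optimal solution. This recovers the remark that accompanies the theorem in~\cite{BCDPS13}.

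\appendix

\section{Dummy Target}\label{dummy}

Add a target $t_0$ at which all utilities are zero and no fine is levied. Let $c=U_A^u(t_n)$, and put $h_0(x)=x(1-x)(G(x,c)-1)$. This is a rational function of $x$, and it is nonzero because $G(x,c)\to0$ as $x\to\infty$.

The program $P_n$ gains the variable $p_0$ and the constraint $p_n(x+\Delta_n)\le c$. Lemma~\ref{fixed} holds with $\min\{Y,c\}$ in place of $Y$, with any unspent probability assigned to $p_0$. Lemma~\ref{round} also holds, because $\min\{Y,c\}$ is nondecreasing. Now let $x^o\in(0,1)$ be optimal.
\begin{itemize}
\item If $Y(x^o)<c$, the proof of Lemma~\ref{cand} applies unchanged.
\item If $Y(x^o)=c$, then $h_0(x^o)=0$ by~\eqref{level}.
\item If $Y(x^o)>c$, then $c\ge0$ and all nearby rates are feasible, with value $\Delta_{D,n}\,c/(x+\Delta_n)-ax$. This is strictly decreasing in $x$, which contradicts optimality.
\end{itemize}
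So Theorem~\ref{main} holds once $h_0$ is added to the list.

In the program $P_0$, where the adversary does not attack, the objective is $-ax$ and the quadratic constraints are $p_i(x+\Delta_i)\ge U_A^u(t_i)=c+\delta_i$ for $i\ge1$. A rate is feasible exactly when $G(x,c)\le1$, using $p_i=(c+\delta_i)^+/(x+\Delta_i)$ and giving the remainder to $p_0$. The least feasible rate is a root of $h_0$, and all larger rates in $[0,1]$ are feasible. Hence the least feasible point returned by $\mathsf{ROOTS}$ on a numerator of $h_0$ is within $3a\cdot2^{-l}\le\epsilon$ of optimal in value.

\end{document}
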